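\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pair}[2]{\langle #1, #2 \rangle}

\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\title{A square-root stability law for reflection traveltime tomography in rough media}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a layered medium, the traveltimes of reflected rays determine the wave speed in an exponentially ill-conditioned way, if at all. This paper shows that in three or more dimensions the situation is reversed for typical media of high but finite smoothness. If a wave speed of class $C^k$ is nowhere much smoother than $C^k$, then the traveltimes of an arbitrarily thin pencil of reflected rays without conjugate points determine the speed along the pencil, and the position of the reflector, with H\"older stability. No overturning ray is needed, and the trial medium is not assumed to be close to the true one. The H\"older exponent tends to $1/2$ as $k \to \infty$, and this limit is optimal. The roughness hypothesis holds almost surely once an arbitrarily weak Gaussian field with a suitable power-law spectrum is added to any given medium.
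\end{abstract}

\section{Introduction}

\subsection{Problem setup and context}

Let $c(x,z)$ be an isotropic wave speed in the region $0 \leq z \leq h(x)$, where $x \in \R^d$. We take $d \geq 2$ throughout, so the physical three-dimensional case is $d=2$. A ray leaves a source on the surface $z=0$, bounces once on the reflector $z = h(x)$, and returns to a receiver on the surface. Both $c$ and $h$ are unknown. The data are the traveltimes $\tau(w)$ for source-receiver pairs $w = (w_1,w_2)$ in a ball $U \subset \R^{2d}$, which may be very small. None of the rays overturns.

\bigskip

When $c$ depends on $z$ alone, Baek and Demanet \cite{BD} proved that the condition number of this problem grows exponentially with the number of unknowns, for every reasonable discretization. Rearranging the layers even leaves the data exactly unchanged. Diving rays, in contrast, lead to the mildly ill-posed Abel equation of Herglotz and Wiechert. Baek and Demanet asked whether overturning rays remain tied to well-posedness when $c$ varies laterally.

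\bigskip

The literature suggests that they do. Stability estimates for traveltime tomography were obtained by Mukhometov and Romanov \cite{MR}, Stefanov and Uhlmann \cite{SU05}, Bao and Zhang \cite{BZ}, and, with partial data, Stefanov, Uhlmann and Vasy \cite{SUV}. In all these works, as in the local uniqueness theorem of \cite{SU09}, every wave vector at every point is orthogonal to some measured ray. For a vertical wave vector, this means an overturning ray. Without such coverage, the linearization at a smooth medium is a limited-angle ray transform, which is severely ill-posed \cite{Davison, KRS}. The resulting ambiguities of reflection tomography were studied by Bube \cite{Bube}, by Bube, Langan and Resnick \cite{BLR}, and by Delprat-Jannaud and Lailly \cite{DL}. We know of no earlier H\"older estimate for an infinite-dimensional class of laterally varying media from a thin pencil of rays.

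\bigskip

We prove such an estimate, with the asymptotically optimal exponent. Two facts are responsible for it.
\begin{itemize}
\item The data are \emph{redundant}. A local Fourier coefficient of the medium can be read off any ray direction orthogonal to its wave vector, and for $d \geq 2$ there is a continuum of such directions. For straight rays this is expressed by John's equation \cite{John}.
\item The readings agree \emph{only if the ray geometry is right}. If the medium has detectable Fourier coefficients everywhere, their consistency pins down the rays. The rays then reveal the components of $c$ that the ray transform misses.
\end{itemize}
The closest precedent in spirit is the theorem of Symes \cite{Symes}, recalled in \cite{BD}, that a layered velocity is stably determined by waveform data when reflectors are dense. There the roughness sends back echoes from all depths. Here there is a single echo, and only its arrival time is recorded.

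\subsection{Kinematics}\label{sec:kin}

Write $X = (x,z)$ and $u = -\log c$, and call $m = (u,h)$ a medium. We take $u$ to be defined on all of $\R^{d+1}$. A reflected ray consists of two \emph{legs} $x_i(z)$, $0 \leq z \leq z_R$. We orient both of them downward, from $(w_i,0)$ to the reflection point $R = (y,z_R)$, where $z_R = h(y)$. The index $i$ is often omitted, and on ray quantities a prime denotes $d/dz$ along the leg. The slope $v = x'$, the traveltime $t$ from the surface, and the slowness vector $P$ obey
\[
v' = (1+|v|^2)(\nabla_x u - v \, \partial_z u), \qquad t' = a \equiv e^u \sqrt{1+|v|^2}, \qquad P = (p,p_z) = \frac{e^u (v,1)}{\sqrt{1+|v|^2}}.
\]
By Snell's law, $P_1 + P_2$ is normal to the reflector at $R$. The datum is $\tau = t_1 + t_2$ at $R$. As a function of $(w,z)$, the time along a leg satisfies the first variation formula
\begin{equation}\label{eq:firstvar}
dt_i = P_i \cdot dX + \partial_{w_i} \tau \cdot dw_i.
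\end{equation}

\begin{definition}
Let $U$ be a closed ball. A medium $m$, together with a pencil of reflected rays depending continuously on their endpoints $w \in U$, is \emph{$A$-admissible} if
\begin{itemize}
\item[(1)] $\| u \|_{C^k} + \| h \|_{C^k} \leq A$ and $h \geq 1/A$;
\item[(2)] $|v| \leq A$ on both legs, and the legs meet the reflector at an angle of at least $1/A$;
\item[(3)] every Jacobi field along a ray of the pencil, with initial variation of $(x,v)$ of norm one, obeys $|J(s)| + |J(\hat s)| \geq |s - \hat s|/A$. Here $J(s)$ is the displacement normal to the ray at arclength $s$ from the source.
\end{itemize}
\end{definition}

Condition (3) says quantitatively that there are no conjugate points. It is automatic, with a suitable constant, when $|s - \hat s|$ is small. Hence any non-overturning, transversally reflected ray without conjugate points lies in an admissible pencil. In a layered medium with a flat reflector, reflected rays never have conjugate points.

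\bigskip

We record three standard consequences. The notation $\lesssim$ hides constants that are uniform over admissible media.

First, the rays are bounded in $C^{k-1}$ as functions of $(w,z)$, and $(X,v)$ can replace $(w,z)$ as local coordinates on each leg. The derivative $\partial_v$ is always taken at fixed $X$.

Second, let $\Lambda(w,s) \subset \R^{2d}$ be the $d$-dimensional space of variations of $w$ for which $J(s) = 0$. It is tangent to the family of rays through the point at arclength $s$. It is Lipschitz in $(w,s)$, including across the reflection. By (3), $\Lambda(w,s)$ and $\Lambda(w,\hat s)$ make an angle $\gtrsim |s - \hat s|$, and so do their orthogonal complements. If $|\zeta|_{w,s}$ is the norm of the restriction of a covector $\zeta$ to $\Lambda(w,s)$, this reads
\begin{equation}\label{eq:angle}
|\zeta|_{w,s} + |\zeta|_{w,\hat s} \gtrsim |s - \hat s| \, |\zeta|.
\end{equation}

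Third, consider a perturbation $(f,g)$ of $(u,h)$ that is bounded in $C^k$ and small in $C^2$. By the implicit function theorem the pencil persists, is admissible for a larger $A$, and moves by $O(\|(f,g)\|_{C^1})$. By Fermat's principle, the traveltime changes by
\begin{equation}\label{eq:lin}
I(f,g) + O(\|(f,g)\|_{C^1}^2), \qquad I(f,g) = \sum_{i=1,2} \int_0^{z_R} f(x_i(z),z) \, a_i \, dz + (p_{z,1} + p_{z,2}) \, g(y).
\end{equation}

\subsection{Rough media}

Fix $0 < \beta \leq 1/100$ and put $\alpha = \beta/100$. To a large wavenumber $\lambda$ we attach the window size $\rho = \lambda^{\beta-1}$. For a Schwartz function $\chi$ on $\R^{d+1}$, define the local Fourier coefficient
\[
G[\chi] f (X,\Xi) = \int f(X + \rho T) \, \chi(T) \, e^{-i \rho \, \Xi \cdot T} \, dT.
\]
We write $G$ for $G[\chi_0]$, where $\chi_0(T) = e^{-|T|^2}$. If $u \in C^k$ and $|\Xi|$ is comparable to $\lambda$, then $|Gu| \lesssim \lambda^{-k}$. Roughness means that this rate is nearly attained, everywhere and in every direction.

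\begin{definition}\label{def:rough}
A function $u \in C^k$ is \emph{rough} on a set $K \subset \R^{d+1}$ if there is $\lambda_0$ with the following property. For every integer $\lambda \geq \lambda_0$, every $X \in K$, and every $\Xi$ with $|\Xi| = \lambda$, there are $X_*$ and $\Xi_*$ such that
\[
|X_* - X| \leq \rho, \qquad |\Xi_* - \Xi| \leq 1/\rho, \qquad |Gu(X_*,\Xi_*)| \geq \lambda^{-(1+\alpha)k}.
\]
\end{definition}

Random media with a power-law spectrum are rough, whatever the background.

\begin{proposition}\label{prop:random}
Let $\alpha k \geq 3d+6$ and $k + (d+1)/2 < \sigma \leq k+d+1$. Let $u_0 \in C^k$ and $\nu > 0$ be arbitrary, and let $Z_n, Z_n^*$ be independent standard Gaussian variables. Almost surely,
\begin{equation}\label{eq:random}
u = u_0 + \nu \sum_{n \in \Z^{d+1}} (1+|n|^2)^{-\sigma/2} \left( Z_n \cos n \cdot X + Z_n^* \sin n \cdot X \right)
\end{equation}
is of class $C^k$, and is rough on every bounded set.
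\end{proposition}

\subsection{Reflected rays}

Tildes refer to the true medium, and plain letters to a trial medium.

\begin{theorem}\label{teo:main}
Let $d \geq 2$ and $0 < \beta \leq 1/100$. There is $k_0(d,\beta)$ such that the following holds for $k \geq k_0$. Let $\tilde m$ be $A$-admissible over $U$, and let $U'$ be a smaller concentric ball. For any other admissible medium $m$ over $U$, put
\[
\delta = \sup_U |\tau - \tilde \tau|, \qquad \mathcal{E} = \sup |c - \tilde c| + \sup |h - \tilde h|,
\]
where the last two suprema are taken on the true rays with $w \in U'$ and on their reflection points.
\begin{itemize}
\item[(i)] Suppose that $\tilde u$ is rough on the set of points within distance one of the true pencil. Then for all $A$-admissible $m$,
\begin{equation}\label{eq:upper}
\mathcal{E} \leq C_0 \, \delta^{\frac12 - 6 \beta}.
\end{equation}
The constant $C_0$ depends only on $d, \beta, k, A, U, U'$ and $\lambda_0$.
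\item[(ii)] Whether or not $\tilde u$ is rough, there are media $m_n$, admissible for a fixed larger $A$, such that as $n \to \infty$,
\begin{equation}\label{eq:lower}
\mathcal{E} \gtrsim n^{-k}, \qquad \delta \lesssim n^{2-2k}.
\end{equation}
Hence no exponent larger than $\frac12 + \frac{1}{2k-2}$ can hold for all $A$.
\end{itemize}
\end{theorem}

The true rays sweep out a region with nonempty interior that extends from the surface to the reflector. Taking $\delta = 0$ gives uniqueness in that region. The trial medium need not be rough, nor close to the true one, and the two are not assumed to agree anywhere.

\bigskip

Proposition \ref{prop:random} now answers the question of \cite{BD} for $d \geq 2$. \emph{For almost every medium (\ref{eq:random}), every admissible pencil of reflected rays gives a H\"older stable inverse problem, although no ray overturns.} The background $u_0$ may be layered and contain low-velocity zones, and $\nu$ may be arbitrarily small.

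\bigskip

The exponent has a simple explanation. Suppose that the true rays are displaced by $b$ from the trial rays. A Fourier coefficient of size $\lambda^{-k}$ is then misread by about $\lambda^{1-k} |b|$. Interactions among the fine scales, which we do not control, are of size $\lambda^{-2k}$. So data of accuracy $\delta = \lambda^{-2k}$ should locate the rays to within roughly $\lambda^{-k} = \sqrt{\delta}$.

\section{Theory for random media}

In this section we prove Proposition \ref{prop:random}. Since $\sigma > k + (d+1)/2$, the derivatives of order at most $k$ of the series in (\ref{eq:random}) are periodic Gaussian fields with H\"older continuous covariances. They are almost surely continuous by Kolmogorov's criterion.

\bigskip

Let $n \in \Z^{d+1}$ with $\lambda/2 \leq |n| \leq 2 \lambda$. The coefficient of $Z_n$ in $Gu(X,n)$ is
\[
\frac{\nu}{2} (1+|n|^2)^{-\sigma/2} \left( e^{i n \cdot X} \hat\chi_0(0) + e^{-i n \cdot X} \hat\chi_0(2 \rho n) \right).
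\]
Its modulus is $\gtrsim \nu \lambda^{-\sigma}$ for large $\lambda$. Conditioning on the other variables, we get
\[
\mathrm{Prob} \left( |Gu(X,n)| < \lambda^{-(1+\alpha)k} \right) \lesssim \nu^{-1} \lambda^{\sigma - (1+\alpha)k} \leq \nu^{-1} \lambda^{-2d-5}.
\]
There are $O(\lambda^{2d+2})$ pairs $(X,n)$ with $X$ in a $\rho$-net of a given ball. The total probability is summable over $\lambda$. By the Borel--Cantelli lemma, almost surely none of these events occurs for large $\lambda$. Every $\Xi$ is within $1/\rho$ of a lattice point, so $u$ is rough on the ball. Countably many balls exhaust $\R^{d+1}$. \qed

\section{Theory for reflected rays}

In this section we prove Theorem \ref{teo:main}. We first build test measures that read local Fourier coefficients off the data. One such reading gives a coarse bound, with a small exponent, for all trial media. A comparison of two readings then improves the exponent step by step.

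\bigskip

Constants in $\lesssim$ and $O(\cdot)$ may depend on $d, \beta, k, A$, on the balls, and on the number of derivatives involved. They never depend on $\lambda$ or on the media. \emph{The exponent $C$ in $\lambda^C$ may change from line to line, but depends only on $d$.} We take $k$ large in terms of $d$ and $\beta$, and then $\lambda$ large. ``Interpolation'' refers to the inequality
\[
\| F \|_{C^j} \lesssim \| F \|_{\infty}^{1-j/l} \, \| F \|_{C^l}^{j/l}, \qquad 0 \leq j \leq l,
\]
on uniformly Lipschitz domains.

\subsection{Expansion of the traveltime}

The scales of the proof are
\[
L = \lambda^{\beta}, \qquad \rho = L/\lambda, \qquad \mu = \lambda/L^2.
\]
Call a function \emph{$M$-smooth} if $|\partial^\gamma F| \lesssim M^{|\gamma|}$ for all $\gamma$. The class of maps with $M$-smooth first derivatives is closed under composition, under uniformly nondegenerate implicit equations, and under taking flows for bounded times. This follows by differentiating the defining equations and using induction.

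\bigskip

Let $m^\flat$ and $m^\natural$ be the mollifications of $m$ at scales $1/\mu$ and $\lambda^{\alpha-1}$. We use a compactly supported kernel whose moments of orders $1, \ldots, k$ vanish. The rays of $m^\flat$ are within $O(\mu^{1-k})$ of those of $m$, and have $\mu$-smooth first derivatives. Let $I^\flat$ be the operator (\ref{eq:lin}) for $m^\flat$. Linearizing at $m^\flat$ gives
\begin{equation}\label{eq:expansion}
\tau = \tau_0 + I^\flat(m - m^\natural) + O(\mu^{2-2k}), \qquad \| m - m^\natural \|_{C^2} \lesssim \lambda^{2-(1-\alpha)k},
\end{equation}
where $\tau_0 = \tau^\flat + I^\flat(m^\natural - m^\flat)$ is $\lambda^{1-\alpha}$-smooth. The same holds for $\tilde m$. Integration by parts also shows that $G \tilde u^\natural = O(\lambda^{-3k})$ when $|\Xi|$ is comparable to $\lambda$.

\subsection{Reading a local Fourier coefficient}

Let $X_0 = (x_0,z_0)$ be a point with slope $v_0$ on a leg of a ray of $m^\flat$, with endpoints in a fixed ball smaller than $U$. Assume that $X_0$ is at distance at least $\rho L^{1/5}$ from both ends of the leg.

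The \emph{near part} of $I^\flat$ is the integral along this leg, cut off smoothly to $|z - z_0| \leq \rho L^{1/10}$. The \emph{far part} consists of the rest of this leg, the other leg, and the reflector term. We will also insert a weight $B(X,v)$ in any of these terms.

\begin{lemma}\label{lem:probe}
Let $\Xi = (\eta, -\eta \cdot v_0)$ with $\lambda/2 \leq |\Xi| \leq 2\lambda$. There is a complex measure $\psi$ on $U$, of total variation $O(\lambda)$, with the following properties for $\|(f,g)\|_\infty \leq 1$.
\begin{itemize}
\item[(a)] $\pair{\psi}{F} = O(\lambda^{-3k})$ if $F$ is $\lambda^{1-\alpha}$-smooth.
\item[(b)] $\pair{\psi}{I^\flat(f,g)} = Gf(X_0,\Xi) + O(\lambda^{-3k})$.
\item[(c)] If $|\partial_v^\gamma B| \leq 1$ for $|\gamma| \leq j$, the weighted far part contributes $O(\lambda^C L^{-j/10})$.
\item[(d)] If $|\partial_X^\gamma \partial_v^{\hat\gamma} B| \lesssim \mu^{|\gamma|} L^{|\hat\gamma|/2}$ for all $\gamma, \hat\gamma$, the weighted near part contributes $G[E]f(X_0,\Xi)$, where $E = B(X_0,v_0) \chi_0 + O(L^{-2/5})$ in the Schwartz topology.
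\end{itemize}
\end{lemma}

\begin{proof}
Label the rays by the position $x = x_0 + \rho S$ and the slope $v = v_0 + V/L$ of the chosen leg at depth $z_0$. For a Schwartz function $\Psi$, cut off smoothly to $|S|, |V| \leq L^{1/10}$, let
\begin{equation}\label{eq:psi}
\pair{\psi}{F} = \rho^{-1} \iint F(x,v) \, e^{-i \eta \cdot (x - x_0)} \, \Psi(S,V) \, dS \, dV.
\end{equation}
We will choose $\Psi$ in a bounded subset of the Schwartz space. Since $|\eta| \gtrsim \lambda$, each integration by parts in $x$ gains $\lambda^{-\alpha} + L^{-1}$. This proves (a).

\medskip

\emph{The near part.} After magnification by $\mu$ around $X_0$, the right-hand side of the ray equation is $O(1/\mu)$ with all its derivatives. Write the point of the leg at depth $z$ as $X = X_0 + \rho (\hat S,Z)$, and let $\omega = \eta/\lambda$. For $|S|, |V|, |Z| \leq L^{1/10}$ we get
\begin{gather*}
\hat S = S + Z v_0 + ZV/L + O(L^3/\lambda), \qquad a = a_0 + O(L^{-1/2}), \\
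\eta \cdot (x - x_0) = \Xi \cdot (X - X_0) - Z \, \omega \cdot V + O(L^4/\lambda),
\end{gather*}
where $a_0$ is the value of $a$ at $(X_0,v_0)$. These estimates hold with all derivatives in $(S,V,Z)$. Change variables from $S$ to $\hat S$. The near part of $\pair{\psi}{I^\flat(f,g)}$ becomes $G[E]f(X_0,\Xi)$, with
\[
E = \mathcal{F} \Psi + L^{-1/2} \mathcal{R} \Psi, \qquad \mathcal{F}\Psi(\hat S,Z) = a_0 \int \Psi(\hat S - Z v_0, V) \, e^{i Z \omega \cdot V} \, dV.
\]
The linear maps $\mathcal{R}$ are uniformly continuous between Schwartz spaces. Indeed, apart from cutoff errors smaller than any power of $1/L$, $\mathcal{R}\Psi$ is the integral against $e^{iZ\omega \cdot V}$ of an amplitude whose derivatives all decay rapidly in $(\hat S - Z v_0, V)$. Integration by parts in $V$ supplies the decay in $Z$.

The map $\mathcal{F}$ has a continuous right inverse $\mathcal{F}^{-1}$: undo the shear, invert the Fourier transform in the variable $\omega \cdot V$, and multiply by a fixed bump in the remaining components of $V$. We take
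\[
\Psi = \mathcal{F}^{-1} \sum_{j < N} \left( - L^{-1/2} \mathcal{R} \mathcal{F}^{-1} \right)^j \chi_0,
\]
with $N$ so large that $E = \chi_0 + O(\lambda^{-3k})$.

A weight as in (d) equals $B(X_0,v_0) + O(L^{-2/5})$ in the region considered, with all derivatives in $(S,V,Z)$. The same computation then gives (d).

\medskip

\emph{The far part.} Fix the point $X$ at which $f$ or $g$ is evaluated, and integrate first over the slope $\hat v$ of the rays through $X$. Let $D$ be the arclength between $X$ and depth $z_0$ on the chosen leg. On the support of the integrand, $D \gtrsim \rho L^{1/10}$, and $D$ varies with $\hat v$ by at most a bounded factor.

The differential of the phase $\eta \cdot x$ with respect to $w$ has size $\lambda$, and annihilates $\Lambda$ at depth $z_0$. So (\ref{eq:angle}) gives
\[
|\partial_{\hat v} (\eta \cdot x)| \gtrsim \lambda D.
\]
After magnification by $1/D$, this piece of the ray has bounded length, and the second derivatives of the medium are $(1 + \mu D)$-smooth. Hence, for $|\gamma| \geq 1$,
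\[
D^{-1} |\partial_{\hat v}^\gamma x| + |\partial_{\hat v}^\gamma v| \lesssim (1 + \mu D)^{|\gamma|-1}.
\]
The amplitude, including the Jacobian, is therefore $\lambda^C$ times an $M$-smooth function of $\hat v$, with $M = 1 + \mu D + D/\rho + L$. Each integration by parts in $\hat v$ gains
\[
\frac{M}{\lambda D} \lesssim \frac{1}{L} + \frac{\rho}{D} \lesssim L^{-1/10}.
\]
This proves (c). Taking $B = 1$ and $j$ large completes the proof of (b).
\end{proof}

\subsection{Coarse bound on the error}\label{sec:coarse}

Compare the true and trial rays with the same endpoints, at the same depth. On each leg define the displacement and the delay
\[
b = \tilde x - x, \qquad \theta = \tilde t - t, \qquad 0 \leq z \leq z_R,
\]
prolonging the true leg slightly if necessary. Let $\Delta z = \tilde z_R - z_R$. We say that the pencils are \emph{$\eps$-close} over a ball if $|b|, |\theta|, |\Delta z| \leq \eps$ for all $w$ in that ball. From now on $\delta$ denotes any positive upper bound for $|\tau - \tilde\tau|$ on $U$.

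\begin{lemma}\label{lem:coarse}
There is $\kappa_0 > 0$ such that, for small $\delta$, the pencils are $\delta^{\kappa_0}$-close over any fixed ball smaller than $U$.
\end{lemma}

\begin{proof}
Let $\lambda = \lfloor \delta^{-1/2k} \rfloor$ and $\ell = L^{-1/2}$.

\medskip

\emph{Step 1: each covector is matched.} We claim that for every unit covector $\zeta$ annihilating $\tilde\Lambda(w,\tilde s)$, there is $s$ with $|\zeta|_{w,s} \lesssim \ell$.

Errors of order $\ell$ do not affect the claim. So we may use the mollified pencils, and assume that the point is at distance at least $\ell$ from the ends of its leg. The covector $\zeta$ is proportional to $d_w(\eta \cdot \tilde x(w,z_0))$ for some $\eta$, which corresponds to a wave vector $\Xi$ of length $\lambda$ orthogonal to the ray. Moving the point, the ray and $\Xi/\lambda$ by $O(1/L)$, we may assume by roughness that $|G\tilde u(X_0,\Xi)| \geq \lambda^{-(1+\alpha)k}$. Let $\psi$ be given by Lemma \ref{lem:probe} for the true medium. By (\ref{eq:expansion}),
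\[
|\pair{\psi}{\tilde\tau}| \geq \tfrac12 \lambda^{-(1+\alpha)k}.
\]

By (\ref{eq:psi}), $\psi$ is supported in a ball of radius $O(L^{-9/10})$. Its amplitude is $\lambda^C$ times a $\rho^{-1}$-smooth function, and the gradient of its phase is $\lambda$ times a $\mu$-smooth function. Suppose that $|\zeta|_{w,s} \geq \ell$ for all $s$. Then, throughout the support, the phase has gradient $\gtrsim \lambda \ell$ along the family of trial rays through any point. Each integration by parts along these families gains
\[
\frac{\rho^{-1} + \mu/\ell}{\lambda \ell} \lesssim \ell.
\]
Now (\ref{eq:expansion}) gives $\pair{\psi}{\tau} = O(\lambda^C \mu^{-2k})$. This contradicts $|\pair{\psi}{\tau - \tilde\tau}| \lesssim \lambda^{1-2k}$, and proves the claim.

\medskip

\emph{Step 2: each subspace is matched.} Let $s(\zeta) = s(-\zeta)$ be given by Step 1. By (\ref{eq:angle}),
\[
|s(\zeta) - s(\hat\zeta)| \lesssim |\zeta - \hat\zeta| + \ell.
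\]
Take an orthonormal pair $(\zeta,\hat\zeta)$ annihilating $\tilde\Lambda(w,\tilde s)$. A quarter turn in its plane changes the sign of $s(\zeta) - s(\hat\zeta)$. At some intermediate angle this difference is therefore $O(\ell)$. By linearity and (\ref{eq:angle}), $s(\zeta)$ is constant up to $O(\ell)$ on the whole plane. Since the plane is arbitrary, there is a single $s$ with
\[
\mathrm{dist} \big( \Lambda(w,s), \tilde\Lambda(w,\tilde s) \big) \lesssim \ell.
\]
By (\ref{eq:angle}) for both media, the correspondence between $s$ and $\tilde s$ is bi-Lipschitz up to $O(\ell)$. It matches the endpoints, where both spaces are $\{ dw_i = 0 \}$.

Follow the correspondence down one leg from the surface, until the true or the trial leg ends. For each trial depth $z$, let $\tilde z(w,z)$ be the nearby depth on the (prolonged) true leg that minimizes the squared Frobenius distance between the orthogonal projectors on the two spaces. The minimum is nondegenerate by (\ref{eq:angle}). So $\tilde z$ is bounded in $C^{k-3}$, with $\tilde z(w,0) = 0$ and $\partial_z \tilde z \gtrsim 1$. Its domain is the region between $z=0$ and the graph of a uniformly Lipschitz function bounded away from zero.

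\medskip

\emph{Step 3: points are sent to points.} Use the trial coordinates $(X,v)$ on this domain. In Steps 3 and 4, the quantities $\tilde X, \tilde v, \tilde P, \tilde t$ are evaluated at depth $\tilde z$. Write $\approx$ for equality up to a negative power of $\lambda$. By interpolation, such relations can be differentiated a bounded number of times.

Since $\partial_v$ moves $w$ inside $\Lambda \approx \tilde\Lambda$, we have $d_v \tilde x \approx \tilde v \, d_v \tilde z$. Taking the exterior derivative in $v$,
\[
d_v \tilde v^j \wedge d_v \tilde z \approx 0, \qquad j = 1, \ldots, d.
\]
Up to multiples of $d_v \tilde z$, the forms $d_v \tilde v^j$ equal the differentials taken at fixed true depth. Those form a uniformly nondegenerate basis, because at fixed depth $(\tilde x, \tilde v)$ are coordinates for the rays and $d_v \tilde x \approx 0$. As $d \geq 2$, it follows that $d_v \tilde z \approx 0$. Hence $\partial_v \tilde X \approx 0$. (An exact form of this focusing argument appears in Yi \cite[Proposition 3.2]{Yi}.)

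\medskip

\emph{Step 4: the point map is the identity.} Let $\Theta = \tilde t - t$, $H = \partial_X \tilde X$, and $\phi = u(X) - \tilde u(\tilde X)$. By (\ref{eq:firstvar}) and $d\tau \approx d\tilde\tau$,
\[
\partial_v \Theta \approx 0, \qquad H^T \tilde P \approx P + \nabla_X \Theta.
\]
No nonzero affine function of $P$ has a vanishing 2-jet along the sphere $|P| = e^u$. So $H$ has a bounded inverse. The quadratic polynomial
\[
P \mapsto |H^{-T} (P + \nabla_X \Theta)|^2 - e^{2 \tilde u(\tilde X)},
\]
with its coefficients frozen at one value of $v$, then has a small 4-jet along that sphere. A quadratic polynomial with vanishing 4-jet along the sphere is a multiple of $|P|^2 - e^{2u}$, since its numerator in stereographic coordinates is a quartic. Comparing coefficients,
\[
\nabla_X \Theta \approx 0, \qquad H^T H \approx e^{2\phi} \, \mathrm{Id}.
\]

We now follow the proof of Liouville's theorem. The metric $H^T H$ is flat and $d+1 \geq 3$. The formulas for the Christoffel symbols and the Schouten tensor of $e^{2\phi} \, \mathrm{Id}$ give
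\[
\partial_i \partial_j \tilde X \approx \phi_i \, \partial_j \tilde X + \phi_j \, \partial_i \tilde X - \delta_{ij} H \nabla \phi, \qquad \phi_{ij} \approx \phi_i \phi_j - \tfrac12 |\nabla \phi|^2 \delta_{ij}.
\]
On $z = 0$ we have $\tilde X = X$ and $\partial_z \tilde z > 0$, so $\phi \approx 0$ and $H \approx \mathrm{Id}$ there. The first relation, with $i = j$ horizontal, then gives $\partial_z \phi \approx 0$ on $z=0$. Gr\"onwall's inequality along each leg yields in turn $\nabla\phi \approx 0$, $H \approx \mathrm{Id}$, and $\tilde X \approx X$. Also $\Theta \approx 0$.

\medskip

Thus on both legs, positions and times agree down to the shallower of the two reflection points. The total times agree as well, so $\tilde z_R \approx z_R$.
\end{proof}

\subsection{Fine bound on the error}\label{sec:fine}

The next lemma is the main step. Its proof occupies this section.

\begin{lemma}\label{lem:fine}
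Let $\lambda$ be a large integer with $\delta \leq \lambda^{-2k}$, and let $\eps = \lambda^{-(1-10\beta)k}$. If the pencils are $\eps$-close over a ball, then they are $\eps L^{-1/4}$-close over any fixed smaller ball.
\end{lemma}

All functions on a leg are expressed in the trial coordinates $(X,v)$. We shrink the ball a fixed number of times without comment. Let $(\dot u, \dot h) = \tilde m - m$, and write $\doteq$ for equality up to $O(\lambda^C \eps^2)$.

Since $\eps^{-1/(k-2)} \leq \mu$, interpolation shows that the first derivatives of $b$ and $\theta$ are $O(\eps\mu)$. From $\theta' = \tilde a - a$ and $\Delta z = \tilde h(\tilde y) - h(y)$ we get
\begin{equation}\label{eq:media}
|\dot u| \lesssim \eps \mu \quad \mbox{on the rays}, \qquad |\dot h(y)| \lesssim \eps.
\end{equation}
By interpolation again, the gradients of $\dot u$ and $\dot h$ are $O(\lambda^C \eps)$ there. Likewise, a relation $\doteq$ between functions bounded in $C^{k-2}$ can be differentiated once, at the expense of increasing $C$. In particular $d\tau \doteq d\tilde\tau$.

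\bigskip

On each leg define the linearized delay
\[
W = \int_0^z \dot u \, a \, dz.
\]
Since $p = \partial_v a$ and $p' = \partial_x a$, Taylor's formula gives $\theta' \doteq \dot u \, a + (p \cdot b)'$. At fixed $X$, formula (\ref{eq:firstvar}) gives $d_v \theta \doteq p \cdot d_v b$. Hence
\begin{equation}\label{eq:W}
\theta \doteq W + p \cdot b, \qquad b \doteq -\partial_p W,
\end{equation}
where $p$ is used as a coordinate in place of $v$. At $z = z_R$,
\begin{equation}\label{eq:dz}
0 \doteq \tilde\tau - \tau \doteq \theta_1 + \theta_2 + (a_1 + a_2) \Delta z, \qquad \tilde y - y \doteq b_i + v_i \Delta z.
\end{equation}
Note that $p_i \cdot b_i + a_i \Delta z \doteq P_i \cdot (\tilde R - R)$. With (\ref{eq:W}) and Snell's law, the first relation in (\ref{eq:dz}) becomes
\begin{equation}\label{eq:kernel}
I(\dot u, \dot h) \doteq 0.
\end{equation}

\bigskip

Interpolation alone allows each derivative of $W$ to cost a factor $\mu$. Derivatives in the direction of the ray are far cheaper, because (\ref{eq:kernel}) lets us compute $W$ from either end.

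\begin{lemma}\label{lem:slow}
$|\partial_v^\gamma W| \lesssim \lambda^C \eps$ for $|\gamma| \leq k/3$.
\end{lemma}

\begin{proof}
Fix a ray $w_0$, and a cutoff $\vartheta(w)$ to a ball of small fixed radius around it. Around each leg choose $C^k$ coordinates $(q,r) \in \R^d \times \R$, where $r$ increases along the whole ray at a rate comparable to arclength. We arrange that $r = 0, 1, 2$ on the surface, the reflector, and the surface again, and that the two systems have the same $q$ on the reflector. A ray is a curve $q(w,r)$, and $\Lambda = \ker d_w q$.

Fix $r_0$, and label the rays by $(q_0,q_1) = (q, \partial_r q)(w,r_0)$. Consider the phase $\Phi = \eta \cdot q_0 + n \cdot q_1$, and let $K_r = |n| + |r - r_0| \, |\eta|$. Then
\begin{equation}\label{eq:phase}
\| \Phi - \eta \cdot q(\cdot,r) \|_{C^{k-1}} \lesssim K_r.
\end{equation}
Let $j(r) = |d\Phi|_{w_0,r}$, so that $j(r_0) \gtrsim |n|$. Let $r_*$ minimize $j$ on $[0,2]$. If $r$ is on the side of $r_0$ opposite to $r_*$ (either side if $r_* = r_0$), then (\ref{eq:angle}) gives
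\[
2 j(r) \geq j(r) + j(r_*) \gtrsim |r - r_0| \, |d\Phi|.
\]
Also $j(r) \geq j(r_0) - O(|r - r_0| \, |d\Phi|)$. Together these give $j(r) \gtrsim K_r$ on that side. By (\ref{eq:phase}) the bound persists on the support of $\vartheta$, if its radius is small enough.

By (\ref{eq:kernel}), $\pm W(\cdot,r_0)$ is, up to $\doteq$, the part of $I(\dot u, \dot h)$ that comes from this side. That part is a superposition of functions of $q(w,r)$, of size $O(\eps\mu)$, multiplied by weights bounded in $C^{k-1}$. Integrate by parts $k-3$ times along the level sets of $q(\cdot,r)$. The Fourier transform of $\vartheta W(\cdot,r_0)$ in $(q_0,q_1)$ is then
\[
O\left( \lambda^C \eps \, (1+|n|)^{3-k} + \lambda^C \eps^2 \right).
\]
It is also $O(|(\eta,n)|^{1-k})$, since $W$ is bounded in $C^{k-1}$. Use the first bound for $|(\eta,n)| \leq \lambda^2$ and the second one elsewhere. For $|\gamma| \leq k/3$, Fourier inversion gives
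\[
|\partial_{q_1}^\gamma (\vartheta W)| \lesssim \lambda^C \left( \eps + \lambda^{2k/3} \eps^2 + \lambda^{-4k/3} \right) \lesssim \lambda^C \eps.
\]
At fixed $X$, the variables $q_1$ and $v$ are smooth functions of each other.
\end{proof}

Call a function \emph{slow} if its $v$-derivatives of order at most $k/4$ are $O(\lambda^C \eps)$. By interpolation, the remainders in (\ref{eq:W}) have derivatives $O(\lambda^C \eps)$ up to order $k/3$. So the bound of Lemma \ref{lem:slow} holds for $b$ and $\theta$ up to order $k/3 - 1$. One additional derivative in $X$ costs at most $\lambda^C$, again by interpolation. Thus $b$, $\theta$, $b'$ and $\theta'$ are slow.

\bigskip

Cover each leg of a given ray by a chain of boundedly many \emph{boxes} $\mathcal{B} \times \mathcal{V}$ in the variables $(X,v)$. Here $\mathcal{B}$ and $\mathcal{V}$ are balls of small fixed radii. The first and last $\mathcal{B}$ are centered on the surface and on the reflector, and are cut by them. Each $\mathcal{B}$ is star-shaped with respect to a ball of comparable radius, and consecutive boxes overlap in a box of comparable size.

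\begin{lemma}\label{lem:mark}
Let $X \in \mathcal{B}$ and $v_+, v_- \in \mathcal{V}$. For every unit vector $\eta_0$ orthogonal to $v_+ - v_-$,
\[
|\eta_0 \cdot ( b(X,v_+) - b(X,v_-) )| \lesssim \kappa \equiv \eps L^{-2/5}.
\]
\end{lemma}

\begin{proof}
Moving $X$ by $\rho L^{1/4}$ changes $b$ by $O(\eps L^{-3/4})$. So we may assume that $X$ is at least that far from the ends of the leg. Let $(\xi,g) = \tilde m - \tilde m^\natural$.

\medskip

\emph{Step 1: choice of a coefficient.} Let $\Xi$ be the multiple of $(\eta_0, -\eta_0 \cdot v_\pm)$ of length $\lambda$. By roughness, $|G\xi| \geq \frac12 \lambda^{-(1+\alpha)k}$ at a point near $(X,\Xi)$. Measure distances in units of $\rho$ for positions and $1/\rho$ for wave vectors. If $|G\xi|$ is more than twice as large at some point within distance $L^{1/20}$, move to that point, and repeat. Since $G\xi$ is bounded, this stops after $O(\log \lambda)$ moves. We arrive at a point $(X_*,\Xi_*)$ within distance $L^{1/10}$ of $(X,\Xi)$. Let $\Gamma = G\xi(X_*,\Xi_*)$.

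A Schwartz function is a superposition of translated and modulated copies of $\chi_0$, with rapidly decreasing coefficients. Therefore
\begin{equation}\label{eq:locmax}
|\Gamma| \geq \tfrac12 \lambda^{-(1+\alpha)k}, \qquad |G[\chi]\xi(X_*,\Xi_*)| \lesssim |\Gamma|,
\end{equation}
uniformly for $\chi$ in a bounded subset of the Schwartz space.

Write $\Xi_* = (\eta_*, \cdot)$. Change $v_\pm$ by $O(L^{-9/10})$ to slopes $v^*_\pm$ such that $(v^*_\pm,1)$ is orthogonal to $\Xi_*$. Let $\psi_\pm$ be given by Lemma \ref{lem:probe} for the \emph{trial} medium at $(X_*,v^*_\pm)$, and let $\psi = \psi_+ - \psi_-$. By part (b), $\psi$ annihilates $I^\flat$ of any bounded perturbation, up to $O(\lambda^{-3k})$. By (\ref{eq:expansion}) and $\delta \leq \mu^{-2k}$, we get $\pair{\psi}{\tau} = O(\lambda^C \mu^{-2k})$, and then
\begin{equation}\label{eq:small}
\pair{\psi}{\tilde I^\flat(\xi,g) - I^\flat(\xi,g)} = O(\lambda^C \mu^{-2k}).
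\end{equation}

\medskip

\emph{Step 2: expansion about the trial rays.} Let $N = \lambda^{-(1-\alpha)k}$. Taylor's formula gives
\begin{align}
\tilde I(\xi,g) - I(\xi,g) = {} & \sum_{i=1,2} \int_0^{z_R} \Big( b \cdot \nabla_x \xi + \frac{\theta'}{a} \, \xi \Big) \, a \, dz \nonumber \\
& + B_1 \, \xi(R) + B_2 \, g(y) + B_3 \cdot \nabla g(y) + O(\lambda^C \eps^2 N). \label{eq:taylor}
\end{align}
Here $B_1 = (a_1 + a_2)\Delta z$, $B_2$ is the change of $p_{z,1} + p_{z,2}$, and $B_3 =(p_{z,1} + p_{z,2})(\tilde y - y)$. By (\ref{eq:dz}), these weights are, up to $\doteq$, linear combinations of $b_i, b_i', \theta_i$ and $\dot u(R)$ with coefficients smooth in $v$. We replace them by those combinations. All the weights in (\ref{eq:taylor}) are then slow.

In every term of (\ref{eq:taylor}) we may pass to the mollified rays, at a cost $O(\lambda^C \mu^{-2k})$. The weights are kept as functions of $(X,v)$, or of $(y,v)$ at the reflector, and are taken to be zero below the reflector.

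By Lemma \ref{lem:probe}(c), the far parts contribute $O(\lambda^C \eps L^{-k/40} N)$ to (\ref{eq:small}).

In the near part, we mollify the weights $b$ and $\theta'/a$ at scale $1/\mu$ in $X$ and $L^{-1/2}$ in $v$. We again use a kernel with vanishing moments, supported in a cone pointing into $\mathcal{B}$ if $X_*$ is near an end of the leg. As the weights are slow and bounded in $C^{k-2}$, they change by $O(\mu^{2-k} + \lambda^C \eps L^{-k/8})$.

The sum of all the errors so far is
\[
O\left( \lambda^C \big( \mu^{-2k} + \eps^2 N + \eps L^{-k/40} N \big) \right).
\]
Divided by $\eps \lambda^{-(1+\alpha)k}$, the three terms are $\lambda^C$ times
\[
\lambda^{-(6\beta - \alpha)k}, \qquad \eps \lambda^{2\alpha k}, \qquad \lambda^{-\alpha k/2}.
\]
For large $k$, the total error is thus $O(\eps |\Gamma|)$.

\medskip

\emph{Step 3: the main term.} Let $b_\pm$ be the value of the mollified $b$ at $(X_*,v^*_\pm)$. Recall that $|b| \leq \eps$ and $|\theta'| \lesssim \eps\mu$. By Lemma \ref{lem:probe}(d), the near part for $\psi_\pm$ is
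\[
\sum_{j=1}^d G\big[ b_\pm^j \chi_0 + O(\kappa) \big] \partial_j \xi + G\big[ O(\eps\mu) \big] \xi,
\]
evaluated at $(X_*,\Xi_*)$. Now $G[\chi] \partial_j \xi = G[ i \Xi_j \chi - \rho^{-1} \partial_j \chi ] \xi$. By (\ref{eq:locmax}), the near part equals
\[
i \, (\eta_* \cdot b_\pm) \, \Gamma + O(\lambda \kappa |\Gamma|).
\]
Subtracting and dividing by $\Gamma$, we find $|\eta_* \cdot (b_+ - b_-)| \lesssim \lambda\kappa$.

Finally, the direction of $\eta_*$ is within $O(L^{-9/10})$ of $\eta_0$. The derivative bounds of the mollified $b$ give $b_\pm = b(X,v_\pm) + O(\kappa)$.
\end{proof}

It remains to deduce that $b$ itself is of size about $\kappa$. The gain $L^{-2/5}$ is much smaller than the cost $\mu$ of a derivative, so we cannot use the argument of Section \ref{sec:coarse}. We use instead an integral representation, in the manner of Reshetnyak \cite{Reshetnyak}.

\begin{proof}[Proof of Lemma \ref{lem:fine}]
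Work in one box, and fix three uniformly non-collinear points $v^1, v^2, v^3 \in \mathcal{V}$. By Lemma \ref{lem:mark}, $b(X,v_+) - b(X,v_-)$ is within $O(\kappa)$ of the line spanned by $v_+ - v_-$. Define $Y = (Y_x,Y_z)$ by
\[
Y_z = - \frac{(b(X,v^2) - b(X,v^1)) \cdot (v^2 - v^1)}{|v^2 - v^1|^2}, \qquad Y_x = b(X,v^1) + Y_z v^1.
\]
The function $b - Y_x + Y_z v$ has the same property, and is $O(\kappa)$ at $v^1$ and $v^2$. Its value at $v^3$ is close to two transversal lines, so is $O(\kappa)$. For any other $v$, two of the three lines spanned by the vectors $v - v^j$ are uniformly transversal. Hence
\[
b = Y_x - Y_z v + O(\kappa) = \partial_p (Y \cdot P) + O(\kappa).
\]
Let $\varphi(X)$ be the value of $W + Y \cdot P$ at $v^1$. By (\ref{eq:W}),
\[
E \equiv W - \varphi + Y \cdot P = O(\kappa).
\]
The functions $Y$ and $\varphi$ are bounded in $C^3$, and vanish on $z = 0$.

\medskip

Let $\Omega = P/|P|$, and let $\mathcal{T}$ be the derivative along the ray with respect to Euclidean arclength. Then $\mathcal{T} W = e^u \dot u$ and $\mathcal{T} P = e^u \nabla u$. If $\mathcal{D}Y$ is the trace-free symmetric part of $\nabla Y$, we obtain
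\[
\mathcal{T} E = e^u \, \mathcal{D}Y(\Omega,\Omega) - \Omega \cdot \nabla\varphi + (\mbox{a function of } X).
\]
Spherical harmonics of degree at most two are linearly independent on any open set of directions. Integrate against test functions of $v \in \mathcal{V}$ that are dual to them. This shows that each component of $\mathcal{D}Y$ and of $\nabla\varphi$ has the form
\begin{equation}\label{eq:div}
\mathrm{div} \, F_1 + F_0, \qquad |F_1| + |F_0| \lesssim \kappa.
\end{equation}

In dimension $d+1 \geq 3$, every third derivative of $Y$ is a fixed linear combination of second derivatives of $\mathcal{D}Y$. This is the linearization of the Liouville identities in Section \ref{sec:coarse}. We combine it with Sobolev's representation formula \cite[Section 4.2]{BS}. On a domain $\mathcal{B} \subset \R^{d+1}$ that is star-shaped with respect to a ball, it reads
\[
Y(X) = Q(X) + \sum_{|\gamma|=3} \int K_\gamma(X,T) \, \partial^\gamma Y(T) \, dT.
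\]
Here $Q$ is a polynomial of degree at most two. The kernel $K_\gamma(X,\cdot)$ is supported in the convex hull of $X$ and the ball, and its derivatives of order $j$ in $T$ are $O(|X - T|^{2-d-j})$.

Split the integral smoothly at $|X - T| = \kappa$. The inner part is $O(\kappa^3)$. In the outer part, insert (\ref{eq:div}) and move all derivatives onto the kernel. This gives
\[
|Y - Q| \lesssim \bar\kappa \equiv \kappa \log(1/\kappa).
\]
Testing (\ref{eq:div}) against fixed functions shows that the polynomial $\mathcal{D}Q$ is $O(\bar\kappa)$. So $Y$ is within $O(\bar\kappa)$ of a conformal Killing field. The same argument shows that $\varphi$ is within $O(\bar\kappa)$ of a constant.

\medskip

Conformal Killing fields form a finite-dimensional space, and only the zero field vanishes on an open piece of a hyperplane. Hence $Y$ and $\varphi$ are $O(\bar\kappa)$ in the first box. On the overlap of consecutive boxes, the two versions of $(Y,\varphi)$ agree up to $O(\kappa)$. The bound therefore propagates down the chain.

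It follows that $b$ and $W$ are $O(\bar\kappa)$ on both legs. So are $\theta$ and $\Delta z$, by (\ref{eq:W}) and (\ref{eq:dz}). For large $\lambda$, these bounds are less than $\eps L^{-1/4}$.
\end{proof}

\subsection{Upper bound (\ref{eq:upper}) on the error}

We may assume that $\delta$ is small. Let $\lambda_* = \lfloor \delta^{-1/2k} \rfloor$. Decreasing $\kappa_0$ so that $\kappa_0 \leq 1$, Lemma \ref{lem:coarse} shows that the hypothesis of Lemma \ref{lem:fine} holds for $\lambda_1 = \lfloor \delta^{-\kappa_0/2k} \rfloor$. If it holds for $\lambda_j$, then by that lemma it holds over a smaller ball for
\[
\lambda_{j+1} = \min \left( \lambda_*, \, \big\lfloor \lambda_j^{1 + \beta/4k} \big\rfloor \right).
\]
The sequence reaches $\lambda_*$ after a number of steps bounded in terms of $\kappa_0$, $\beta$ and $k$. We can therefore fix in advance a chain of balls shrinking from $U$ to $U'$. Over $U'$, the pencils are $\lambda_*^{-(1-10\beta)k}$-close. By (\ref{eq:media}),
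\[
\mathcal{E} \lesssim \lambda_*^{1-(1-10\beta)k} \lesssim \delta^{\frac12 - 5\beta - \frac{1}{2k}}.
\]
This implies (\ref{eq:upper}) when $k \geq 1/(2\beta)$. If the traveltimes agree exactly, let the upper bound $\delta$ tend to zero.

\subsection{Lower bound (\ref{eq:lower}) on the error}

Take $0 < z_0 < 1/A$, and a smooth bump $\vartheta$ supported in $(0,1/A)$ with $\vartheta(z_0) = 1$. Keep the reflector, and add to $\tilde u$ the layered perturbation
\[
f_n(z) = n^{-k} \, \vartheta(z) \cos n(z - z_0).
\]
It is bounded in $C^k$ and tends to zero in $C^2$, so the perturbed media are uniformly admissible. Every ray crosses depth $z_0$, hence $\mathcal{E} \gtrsim n^{-k}$.

Along each true leg, $\tilde a$ is a $C^k$ function of $z$. Integrating by parts $k$ times gives $\tilde I(f_n,0) = O(n^{-2k})$. The remainder in (\ref{eq:lin}) is $O(n^{2-2k})$. This proves (\ref{eq:lower}), and completes the proof of Theorem \ref{teo:main}. \qed

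\section{Discussion}

In three or more dimensions, overturning rays are not necessary for the H\"older stability of traveltime tomography. A rough medium and its reflector are recovered from any admissible pencil, at the price of about half the significant digits of the data. Some hypothesis on the medium is needed, since layered rearrangements give exact non-uniqueness. Layered media fail Definition \ref{def:rough} in the strongest way: they have no fine structure in any direction that reflected rays can see.

\bigskip

The result has clear limits. The threshold $k_0$ is large and has not been optimized. A $C^\infty$ medium is never rough. The threshold $\lambda_0$ grows as the amplitude $\nu$ in (\ref{eq:random}) decreases, so the estimate is informative for a nearly layered medium only when the data are very accurate. We have also not given an efficient reconstruction algorithm.

\bigskip

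Finally, the planar case $d = 1$ is not covered. Only one ray direction is then orthogonal to a given wave vector, and there are no two readings to compare. We leave open whether roughness can restore H\"older stability in the plane.

\end{document}
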